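# Coordinated Motion Planning: Tight Makespan Bounds for Labeled Disks at Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case time needed to reconfigure $N$ labeled unit disks in the plane by parallel, collision-free motions of speed at most 1. Suppose that no disk is farther than $d\ge3$ from its target, and that centers are at least $2+\varepsilon$ apart in both the start and the target arrangement, where $0\le\varepsilon\le1$. Then the worst-case optimal makespan is

$$\Theta\Big(d+\min\Big\{\frac{\log d}{\varepsilon},\;N^{1/4}\sqrt{\log d}\Big\}\Big),$$

with absolute constants. Demaine, Fekete, Keldenich, Meijer and Scheffer proved constant stretch for centers at distance 4. For touching disks they placed the worst-case stretch between $\Omega(N^{1/4})$ and $O(\sqrt N)$, and conjectured that the upper bound is tight. We show that every fixed positive gap gives constant stretch, and that the worst-case stretch for touching disks is $\Theta(N^{1/4})$ when $d\ge1$. This refutes the conjecture.

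## 1 Introduction

Coordinating many moving objects has been a theme of computational geometry since the work of Schwartz and Sharir [16]. In the absence of obstacles every arrangement of disks can be reached, and the question is how long this takes. The largest distance $d$ between a robot's start and its target is an obvious lower bound on the *makespan*, the duration of a parallel plan. The ratio of the makespan to $d$ is called the *stretch*.

Demaine et al. [6] showed that constant stretch is achievable on grids, and hence for unit disks whose centers are at least 4 apart. They also showed that some separation is necessary. They asked how much is needed, and how the stretch behaves when there is less. We answer both questions.

### 1.1 Our Results

**Theorem 1.** *Let $N\ge1$, $d\ge3$ and $0\le\varepsilon\le1$. Consider all instances with $N$ labeled unit disks in the plane in which starts are pairwise at least $2+\varepsilon$ apart, targets are pairwise at least $2+\varepsilon$ apart, and each start is within distance $d$ of its target. The largest optimal makespan among them is*

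$$\Theta\Big(d+\min\Big\{\frac{\log d}{\varepsilon},\;N^{1/4}\sqrt{\log d}\Big\}\Big),$$

*where $1/0=\infty$ and the constants do not depend on $N$, $d$ or $\varepsilon$.*

Theorem 1 is the combination of Theorems 6, 15 and 19.

- **Any positive gap gives constant stretch.** The required center distance drops from 4 in [6], and $8/3$ in [5], to any constant greater than 2; see Theorem 6.
- **Arbitrary packings need makespan only $O(d+N^{1/4}\sqrt{\log d})$.** The previous bound was $O(d+\sqrt N)$; see Theorem 15.
- **Both bounds are optimal, including the logarithmic factors.** See Theorem 19.
- **The worst-case stretch is $\Theta(\min\{1/\varepsilon,N^{1/4}\})$ for $d\ge1$.** Even touching disks have constant stretch once $d\ge N^{1/4}\sqrt{\log N}$; see Corollary 22.

### 1.2 Related Work

The closest work is [6]. We use its grid theorem as a subroutine (Theorem 2). We also take two ideas from it: opening gaps between vertical slices of robots, and bounding the Voronoi area that a hexagonal packing can gain during a short motion. Chinta, Han and Yu [5] use a triangular grid to obtain constant-factor guarantees in a bounded workspace when centers are more than $8/3$ apart. We know of no earlier constant-stretch result for smaller separation, and of no improvement to either bound of [6] for touching disks.

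Other work concerns different models. Bounded stretch has been studied for swarms that must stay connected [9, 10]. Makespan bounds are known for sliding-tile puzzles [1, 11] and for synchronous pebble motion on graphs [14]. Farhana, Filtser and Goldshtein [7] lower the separation needed for unlabeled disks among obstacles. De Berg et al. [4] give exact algorithms for few square robots.

Several of our tools are classical.

- Lemma 4 is the cell estimate behind the planar packing bound [8].
- Matching a point set to a lattice by Hall's theorem, as in Lemma 5, is familiar from Laczkovich [12].
- Lemma 13 simulates a Beneš network [3] in the manner of the perfect shuffle [18].
- Lemma 16 is a separator recursion in the spirit of Lipton and Tarjan [13].
- Lemma 18 combines the power diagram of an optimal assignment [2] with Moreau's proximal map [15].
- Lemma 21 is a version of the encoding argument of Sleator, Tarjan and Thurston [17].

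## 2 Preliminaries

A *configuration* is a finite labeled set of points, the robot centers, with pairwise distances at least 2. An *instance* consists of configurations $S=(s_i)$ and $T=(t_i)$. Its *displacement* is $\max_i|s_i-t_i|$. A *plan* moves the robots from $S$ to $T$ with speed at most 1, so that they form a configuration at all times. Its *range* is the largest distance that a robot ever has from its start. The range is at most the makespan.

Plans can be reversed. To solve $(S,T)$ it therefore suffices to move $S$ to some $S'$, move $T$ to some $T'$, and solve $(S',T')$. We use this throughout.

A configuration has *slack* $\varepsilon$ if it remains a configuration when all $x$-coordinates are divided by $1+\varepsilon$. An instance has slack $\varepsilon$ if $S$ and $T$ do. Pairwise distance $2+\varepsilon$ implies slack $\varepsilon/2$. Logarithms are binary, and constants are absolute unless indicated by a subscript.

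**Theorem 2** ([6], Theorem 3 of the arXiv version). *Let every vertex of an $n_1\times n_2$ grid, $n_1,n_2\ge3$, hold one robot. A permutation that moves each robot by Manhattan distance at most $h$ can be realized in $O(h)$ steps. In each step every robot waits or moves to an adjacent vertex, no two robots end on the same vertex, and no two exchange places.*

On a grid of mesh size 3, such a step is a collision-free motion of unit disks, because two centers never come closer than $3/\sqrt2>2$.

Vectors $(u_i)$ form a *monotone shift* of a configuration $(p_i)$ if $(u_i-u_j)\cdot(p_i-p_j)\ge0$ for all $i,j$. An example is a horizontal shift that is nondecreasing in the $x$-coordinate. Monotone shifts do not decrease distances, and they form a convex set containing 0. This gives the following.

**Observation 3.** *The linear motion between two monotone shifts of a configuration is collision-free.*

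Let $r=2/\sqrt3$. The *cell* of a center $p$ consists of the points within distance less than $r$ of $p$ that are closer to $p$ than to any other center. Cells are disjoint, and each contains the open unit disk around its center.

**Lemma 4.** *Every cell has area at least $2\sqrt3$. Equality holds only if its center has six other centers at distance exactly 2.*

*Proof.* The cell is a disk of radius $r$ with some caps cut off by bisectors. These caps have disjoint interiors. Otherwise, three centers would lie in an open disk of radius $r$, and two of them would be closer than $\sqrt3r=2$.

A cap has central angle $\varphi\le\pi/3$, and it leaves a triangle of area $\frac12r^2\sin\varphi\ge\frac12r^2\varphi\cdot\frac{3\sqrt3}{2\pi}$. An uncut sector of angle $\varphi$ has the larger area $\frac12r^2\varphi$. Summing over the full angle gives at least $2\sqrt3$, with equality only for six caps of angle $\pi/3$. ∎

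Let $\Lambda_\rho$ be the hexagonal lattice with spacing $2\rho$, where $1\le\rho\le2$. Its subsets have slack $\rho-1$.

**Lemma 5.** *Suppose that points $p_i$ have pairwise disjoint regions of area at least $2\sqrt3\rho^2$, each within distance $O(1)$ of its point. Then there are distinct points $p_i'\in\Lambda_\rho$ with $|p_i-p_i'|=O(1)$.*

*Proof.* The Voronoi hexagons of $\Lambda_\rho$ have area $2\sqrt3\rho^2$. Thus any $k$ regions meet at least $k$ hexagons, and Hall's theorem applies. ∎

## 3 Disks with Positive Separation

**Theorem 6.** *Let $d\ge2$ and $0<\varepsilon\le1$. Every instance with slack $\varepsilon$ and displacement at most $d$ has a plan of makespan $O(d+\varepsilon^{-1}\log d)$.*

Slack can be collected into gaps of constant width, spaced $O(1/\varepsilon)$ apart. Robots next to a gap can be rearranged, and the gaps can be swept through the swarm. The next four lemmas make this precise. The proofs of the lemmas in this section are in Section 7.

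**Lemma 7 (slab).** *Suppose that all starts and targets lie in an axis-parallel rectangle $R$ of width $w\ge1$ and arbitrary height, and that the displacement is at most $h$. Then there is a plan of makespan $O(w+h)$ that stays within distance $O(w)$ of $R$.*

A vertical line that separates the starts of two sets of robots separates their targets only approximately. The next lemma pulls such sets apart. We write $e=(1,0)$.

**Lemma 8 (cut).** *There is a constant $c_0\ge4$ with the following property. Let $D\ge1$ and $g\ge c_0D$, and let $(a_j)$ be an increasing sequence with gaps larger than $2D$. Let $(p_i)$ be a configuration in which each robot has a class $j(i)$ with $x$-coordinate $x_i\in[a_{j(i)}-D,\,a_{j(i)+1}+D]$. Let $u$ be a nondecreasing function. Then $(p_i+u(x_i)e)$ can be moved to $(p_i+j(i)g\,e)$ in time $O(g+\max_i|u(x_i)-j(i)g|)$.*

We call the case $u=0$, $a_0=-\infty$, $a_2=\infty$ a *single cut*. It shifts one of two classes by $g$ in time $O(g)$.

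**Lemma 9 (sweep).** *Sort the robots by the $x$-coordinates of their starts and split them into $m$ consecutive groups. Suppose that each group on its own has a plan of makespan at most $\tau$, where $\tau\ge1$. Then the whole instance has a plan of makespan $O(m\tau)$ and range $O(\tau)$.*

**Lemma 10 (parallel sweeps).** *Let $\tau\ge d\ge1$. Suppose that every instance with displacement at most $d$ whose starts lie in a vertical strip of width $w$ has a plan of makespan at most $\tau$. Then every instance with displacement at most $d$ and slack $\varepsilon\in(0,1]$ has a plan of makespan $O(\tau+\tau^2/(\varepsilon w))$.*

By Lemma 7 we may take $w=d$ and $\tau=O(d)$. This already gives constant stretch.

**Corollary 11.** *For $d\ge1$, every instance with slack $\varepsilon\in(0,1]$ and displacement at most $d$ has a plan of makespan $O(d/\varepsilon)$.*

### 3.1 Outline of the Algorithm of Theorem 6

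To improve the dependence on $d$, we move large pieces of the swarm rigidly and use the gaps only along their boundaries.

Let $\Lambda=\Lambda_\rho$ with $\rho=\sqrt{1+\varepsilon/2}\ge1+\varepsilon/5$. We identify $\Lambda$ with $\mathbb Z^2$ through two shortest basis vectors at an angle of $60^\circ$. Squares and tilings of $\Lambda$ refer to these coordinates. Let $L$ be the smallest power of two above $C/\varepsilon$, for a sufficiently large absolute constant $C$.

An instance *has $k$ seams of width $D$* if its displacement is at most $D$ and there are $k$ lines with the following property: two robots have the same displacement vector whenever they start in the same face of the line arrangement, both farther than $D$ from all lines.

An *elementary move* is an instance on $\Lambda$ for which there is a tiling by squares of some side length $a\ge L$ such that every robot stays in its square, and the robots of each square have at most 20 seams of width 20.

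**Lemma 12.** *An elementary move can be performed in time $O(1)$.*

**Lemma 13.** *Let $a\ge L$ be a power of two, and tile $\Lambda$ by squares of side $a$. Any instance on $\Lambda$ in which every robot stays in its square has a plan of makespan $O(a+L\log a)$.*

For a power of two $b$, the *source tiles* are the squares of side $2b$ aligned with $2b\mathbb Z^2$. The *target tiles* are their translates by $(b,b)$.

**Lemma 14.** *Consider an instance on $\Lambda$ in which each robot changes each coordinate by at most an integer $d'\ge L$, and let $b\ge512d'$. Suppose that every source tile contains at most $4b^2-20b$ starts, and every target tile at most that many targets. Then there are configurations $S',T'$ on $\Lambda$ such that $s_i'$ lies in the source tile of $s_i$, $t_i'$ lies in the target tile of $t_i$, and $O(b)$ elementary moves take $S'$ to $T'$.*

The algorithm has four steps.

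- **Step 1:** Move the starts and the targets onto $\Lambda$.
- **Step 2:** Rearrange the robots within each source tile.
- **Step 3:** Carry the robots into their target tiles by elementary moves.
- **Step 4:** Rearrange the robots within each target tile.

### 3.2 Analysis of the Algorithm

*Proof of Theorem 6.* Divide the $x$-coordinates of $S$ by $1+\varepsilon$, take the cells of the resulting configuration, and scale back. This gives disjoint regions of area at least $2\sqrt3(1+\varepsilon)$. By Lemma 5 and Corollary 11, we can move $S$ onto $\Lambda$ in time $O(1/\varepsilon)$, with displacement $O(1)$. We do the same with $T$.

Choose $d'=O(d+L)$ and $b=O(d+L)$ as in Lemma 14. Comparing the area of the regions with that of a tile shows that a tile contains at most

$$\frac{1+\varepsilon/2}{1+\varepsilon}\,(2b+O(1))^2\le4b^2-\varepsilon b^2+O(b)\le4b^2-20b$$

starts, because $b\ge C/\varepsilon$. The same holds for targets. By Lemmas 12–14, Steps 1–4 take time

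$$O\big(d+\varepsilon^{-1}\log(d+\varepsilon^{-1})\big).\tag{1}$$

This proves the theorem for $d\ge1/\varepsilon$.

Now let $d<1/\varepsilon$, and put $w=d^2\log d$. Consider any instance with displacement at most $d$ whose starts lie in a vertical strip of width $w$. Stretch its starts and targets horizontally by the factor $1+1/d$, keeping one side of the strip fixed. This is a monotone shift of size $O(d\log d)$. The resulting instance has slack $1/d$ and displacement at most $2d$, so (1) solves it in time $O(d\log d)$.

Lemma 10 with $\tau=O(d\log d)$ now gives makespan $O(d\log d+\varepsilon^{-1}\log d)=O(\varepsilon^{-1}\log d)$. ∎

## 4 Disks without Separation

**Theorem 15.** *Let $d\ge2$. Every instance with $N$ robots and displacement at most $d$ has a plan of makespan $O(d+N^{1/4}\sqrt{\log d})$.*

We create slack and then apply Theorem 6. Scaling the whole configuration is too slow, since its diameter is not bounded in terms of $\sqrt N$. We therefore expand it only enough to give every robot some extra area, and then convert this area into slack. The conversion uses the next two lemmas. The proofs of the lemmas in this section are in Section 8.

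**Lemma 16.** *For every $D\ge1$ there is a $\gamma$ with the following property. If $n$ robots have displacement at most $D$, and their starts and targets lie in an axis-parallel rectangle $R$, then they have a plan of makespan $O_D(\sqrt n)$ that stays within distance $\gamma$ of $R$.*

**Lemma 17.** *Every instance with $N$ robots and displacement at most $D$ has a plan of makespan $O_D(N^{1/4})$.*

The expansion is provided by the following map.

**Lemma 18.** *Let $X$ be a set of $m$ points in the plane and let $0<\delta\le1/2$. There is a 1-Lipschitz map $\Psi:\mathbb R^2\to\mathbb R^2$ such that*

1. *$|\Psi|=O(\delta\sqrt m)$, and $(\Psi(z)-\Psi(z'))\cdot(z-z')\ge0$ for all $z,z'$;*
2. *the injective map $\Phi(z)=z+\Psi(z)$ satisfies $\operatorname{area}\Phi(A)\ge\operatorname{area}A+\delta/4$ for every measurable set $A$ that contains the open unit disk around a point of $X$.*

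*Proof of Theorem 15.* Let $\delta=\min\{1/2,\,N^{-1/4}\sqrt{\log d}\}$, and apply Lemma 18 to $X=S\cup T$. By Observation 3, we can move $S$ to $\Phi(S)$ in time $O(\delta\sqrt N)$.

The images of the cells of $S$ are disjoint and have area at least $2\sqrt3+\delta/4$. They have bounded diameter, since $\Phi$ is 2-Lipschitz. Lemma 5 matches $\Phi(S)$ to $\Lambda_\rho$ with displacement $O(1)$, where $\rho^2=1+\delta/(8\sqrt3)$. Lemma 17 performs this motion in time $O(N^{1/4})$.

We treat $T$ in the same way. The remaining instance has slack $\Omega(\delta)$ and displacement at most $2d+O(1)$. By Theorem 6, the total time is

$$O\big(\delta\sqrt N+N^{1/4}+d+\delta^{-1}\log d\big)=O\big(d+N^{1/4}\sqrt{\log d}\big).\qquad∎$$

## 5 A Matching Lower Bound

**Theorem 19.** *For $N$, $d$ and $\varepsilon$ as in Theorem 1, some instance considered there has optimal makespan $\Omega\big(d+\min\{\varepsilon^{-1}\log d,\,N^{1/4}\sqrt{\log d}\}\big)$.*

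We start from a hexagonal arrangement. During a plan of makespan $M$, its free area is $O(\varepsilon N+M\sqrt N)$. By the next lemma, robots can change their neighbors only near free area.

**Lemma 20.** *There is a $\beta>0$ such that, whenever two centers $p,q$ of a configuration satisfy $4.3\le|p-q|\le4.7$, some center within distance 5 of $p$ has a cell of area at least $2\sqrt3+\beta$.*

There are $2^{\Omega(N\log d)}$ possible target arrangements, while each change of neighbors conveys only $O(1)$ bits.

**Lemma 21** (after [17]). *Fix $\Delta$ and a graph on $n_0$ labeled vertices. Allow three operations: delete an edge, attach a new leaf to a vertex, and join two nonadjacent neighbors of a vertex. Sequences of at most $m$ operations during which all degrees are at most $\Delta$ induce at most $2^{O_\Delta(n_0+m)}$ different graphs on the original vertices.*

Section 9 proves both lemmas and the theorem.

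## 6 Stretch and Variants on Labeling

**Corollary 22.** *Let starts, and likewise targets, be pairwise at least $2+\varepsilon$ apart, where $0\le\varepsilon\le1$.*

1. *Among instances with displacement $d\ge1$, the worst-case stretch is $\Theta(\min\{1/\varepsilon,N^{1/4}\})$.*
2. *The stretch is bounded by an absolute constant if $d\ge\varepsilon^{-1}\log(2/\varepsilon)$ or $d\ge N^{1/4}\sqrt{\log N}$.*
3. *If $\varepsilon>0$, the stretch is $O(\varepsilon^{-3/2})$ for every $d>0$.*

*Proof.* The upper bounds in (1) and (2) follow from Theorem 1. The lower bound in (1) is the case $d=3$ of Theorem 19, whose instances have displacement between 2 and 3.

For (3), let $a=s_i-s_j$ and $b=t_i-t_j$. For $0\le\theta\le1$,

$$|(1-\theta)a+\theta b|^2=(1-\theta)|a|^2+\theta|b|^2-\theta(1-\theta)|a-b|^2\ge(2+\varepsilon)^2-d^2.$$

So the linear motion is collision-free if $d\le2\sqrt\varepsilon$. Otherwise, Corollary 11 gives makespan $O((d+1)/\varepsilon)=O(d\,\varepsilon^{-3/2})$. ∎

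As in [6], the upper bounds extend to colored and unlabeled robots. Label the robots by a bottleneck matching within each color. The resulting displacement is a lower bound on the makespan, so the stretch bounds are also approximation factors.

All upper bounds are constructive. Besides sorting and explicit motions, they use grid routing, bipartite matching, an assignment problem, the proximal map of a piecewise linear function in the plane, and Beneš routing. We do not analyze their running time here.

## 7 Details for Disks with Positive Separation

### 7.1 Rearranging a Slab

*Proof of Lemma 7.* We first move $S$ to a configuration with pairwise distances at least 12, in time $O(w)$.

**Stretching.** Multiply the $x$-coordinates, measured from the left side of $R$, by 4. Call two robots *neighbors* if their distance is now less than 3. Before stretching, neighbors differed by less than $3/4$ in $x$, so they differ by more than $1.85$ in $y$.

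Two upper neighbors of one robot would originally have differed by less than $1.5$ in $x$ and less than $1.15$ in $y$. This is impossible, as $1.5^2+1.15^2<4$. The same holds for lower neighbors. Hence the neighbor graph is a disjoint union of paths, and we color it with two colors.

**Loosening.** For one color after the other, move each robot by $1/4$ in a direction that has nonpositive inner product with the vectors to its at most two neighbors. Distances between neighbors do not decrease, and their squares end up at least $4+1/8$. Other distances stay at least $2.5$. All distances are now at least $2.02$.

**Opening horizontal gaps.** Divide the plane into horizontal bands of height 1212. Contract each band vertically toward its lower edge by the factor $1/1.01$. Throughout this linear motion, every vertical difference is at least $1/1.01$ times its previous size, so there is no collision. Each robot moves by at most 12, and different bands are now at least 12 apart.

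**Spreading.** Each band contains $O(w)$ robots. Shift its $k$th robot from the left by $12k$ to the right. This is a monotone shift within the band, and it makes all distances at least 12.

Do the same with $T$. Then move each start to a nearest point of $(6\mathbb Z)^2$, and each target to a nearest point of $(6\mathbb Z)^2+(3,0)$. These motions have length at most $3\sqrt2$ and cause no collision.

The starts and targets are now disjoint subsets of $(3\mathbb Z)^2$. Exchanging each start with its target, and fixing all other grid points, is a permutation of displacement $O(w+h)$. Fill a bounding rectangle of at least $3\times3$ grid points with dummy robots, and apply Theorem 2. ∎

### 7.2 Cuts and Sweeps

*Proof of Lemma 8.* Let the *zone* $Z_j$ consist of the robots with $|x_i-a_j|\le D$. They have class $j-1$ or $j$. The robots between $Z_j$ and $Z_{j+1}$ have class $j$. All shifts below are horizontal and measured from $(p_i)$.

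First pass linearly to the shift that equals $(j-\frac12)g$ on $Z_j$ and $jg$ between $Z_j$ and $Z_{j+1}$. This shift is monotone, so Observation 3 applies, and the time is within the claimed bound. Each zone is now at horizontal distance at least $g/2$ from all other robots.

Next, in all zones $Z_j$ simultaneously, use Lemma 7 to move class $j-1$ left by $D+1$ and class $j$ right by $D+1$. The result is a configuration, because the two parts are separated by a vertical strip of width 2. This takes time $O(D)$. If $c_0$ is large enough, no robot outside the zone is disturbed.

Finally, move every zone robot linearly to the shift $j(i)g$. Within each class, the shift stays nondecreasing in $x_i$. Different classes stay separated by the strips of width 2. ∎

*Proof of Lemma 9.* The displacement is at most $\tau$. Let $g=c_0\tau$, and let $g'$ be a sufficiently large constant multiple of $g$. Translate all robots right by $g'$. Before stage $j$, the earlier groups are at their targets shifted by $-ge$, and all other groups are at their starts shifted by $g'e$.

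In stage $j$, move group $j$ left by $g'$ and run its plan. The first motion is a monotone shift relative to the later groups. The plan has range at most $\tau$. Since $g\ge2\tau+2$, the group stays clear of both the earlier and the later groups.

Group $j$ is now at its targets. A reversed single cut with $D=\tau$ shifts it by $-ge$ to join the earlier groups. This cut has range $O(\tau)$, so it does not reach the later groups.

Each stage takes time $O(\tau)$. At the end, translate all robots right by $g$. Every robot takes part only in motions of duration $O(\tau)$ that begin within $O(\tau)$ of its start, so the range is $O(\tau)$. ∎

*Proof of Lemma 10.* Obtain $S^\circ$ and $T^\circ$ by dividing the $x$-coordinates by $1+\varepsilon$. This instance has displacement at most $d$. Let $g$ be a sufficiently large constant multiple of $\tau$, and put $W=g/\varepsilon$. Give a robot class $j$ if its $x$-coordinate in $S^\circ$ lies in $[jW,(j+1)W)$.

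Apply Lemma 8 to $S^\circ$ and to $T^\circ$, with $a_j=jW$, $D=\tau$ and $u(x)=\varepsilon x$. In time $O(\tau)$, it takes $S$ and $T$ to the versions of $S^\circ$ and $T^\circ$ in which class $j$ is shifted by $jg$.

The starts of different classes are now at least $g$ apart. Split each class into $\lceil W/w\rceil$ groups of width at most $w$, and apply Lemma 9 to all classes in parallel. The range is $O(\tau)$, so they do not interfere. The time is $O(\tau\lceil W/w\rceil)$. ∎

### 7.3 Elementary Moves

*Proof of Lemma 12.* We first show by induction that an instance with $k$ seams of width $D\ge1$ has a plan of makespan $O_k(D)$. For $k=0$ it is a translation.

For $k\ge1$, rotate the plane so that one seam is the line $x=0$. Group the robots according to whether their starts satisfy $x<-D$, $|x|\le D$ or $x>D$. Lemma 7 solves the middle group, and each outer group has $k-1$ seams. Lemma 9 combines the three plans.

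Thus the robots of one square have a plan whose makespan and range are bounded by an absolute constant. Let $c$ be a sufficiently large multiple of this constant. Contract every square toward its center by the factor $\lambda=1-c/a$. Since $a\ge C/\varepsilon$, we have $\lambda\rho\ge1$ for $C\ge10c$.

The contraction takes time $O(1)$ and is collision-free. Indeed, a lattice coordinate in which two robots agree remains equal, and one in which they differ keeps a difference of at least $\lambda$. For coordinate differences $\xi,\eta$, the squared distance is $4\rho^2(\xi^2+\xi\eta+\eta^2)$. This is at least $4\rho^2\lambda^2\ge4$, using $\xi^2+\xi\eta+\eta^2\ge|\xi\eta|$ when both differences are nonzero.

Different squares are now at least $c$ apart, and the contracted squares still have at most 20 seams of width 20. Solve them in parallel and undo the contraction. ∎

### 7.4 Permuting a Square

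*Proof of Lemma 13.* We work in all squares in parallel. Extend the motion in each square to a permutation of its $a^2$ points. A point has an address of $\nu=2\log a$ bits. Position $2i$ holds bit $i$ of its first coordinate, and position $2i+1$ holds bit $i$ of its second. Let $\ell=2\log L$.

**Quarter turns.** For $\ell-1\le m\le\nu$, consider the rectangles obtained by varying the $m$ lowest positions. Each is an $s\times s$ array of *items*, where $s=2^{\lfloor m/2\rfloor}$. An item is a single point if $m$ is even, and a pair of points differing in position 0 if $m$ is odd.

Let $U_m$ translate item $(X,Y)$ to $(s-1-Y,X)$ in every such array. Apart from complementing some bits, $U_m$ exchanges the positions

$$(m-1,m-2),\ (m-3,m-4),\ \dots,$$

leaving position 0 fixed if $m$ is odd.

The array consists of concentric rings with side lengths $2,4,\dots,s$. The map $U_m$ advances the ring of side $2k$ by $2k-1$ items. In round $t=1,\dots,s-1$, we advance all rings with $2k-1\ge t$ by one item. The seams of a round are the two diagonals of the array and the four sides of its stationary central part. A square of side $2^{\lceil m/2\rceil}\ge L$ contains at most two arrays, so each round is an elementary move. Hence $U_m$ and its inverse take time $O(2^{m/2})$.

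**Moving address bits.** We ignore complementations, which do not affect whether two addresses differ in exactly one given bit.

The product $\sigma=U_\ell U_{\ell-1}$ permutes positions $0,\dots,\ell-1$ in a single cycle, and takes time $O(L)$. For $q\ge\ell$, the product $U_{q+1}U_{q-1}$ exchanges just the positions $q-1$ and $q$. By composing such exchanges, using each at most twice, we can exchange positions $\ell-1$ and $p\ge\ell$ in time $\sum_{q\le p}O(2^{q/2})=O(2^{p/2})$.

Consider the following sequence:

1. Apply $\sigma$ exactly $\ell$ times.
2. For $p=\ell,\dots,\nu-1$, exchange positions $\ell-1$ and $p$, and then apply $\sigma$ once.
3. Apply $\sigma$ another $\ell$ times.

Every bit visits position 0. The low bits do so in the first part. A high bit does so during the $\ell$ applications of $\sigma$ after its insertion, since it does not return to position $\ell-1$ before these are complete. The sequence takes time $O(a+L\nu)$.

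**Routing.** A *stage for a bit* exchanges some pairs of addresses that differ only in that bit. Beneš' theorem [3] states that, for any ordering $b_1,\dots,b_\nu$ of the bits, every permutation of $\{0,1\}^\nu$ is a product of stages for $b_1,\dots,b_{\nu-1},b_\nu,b_{\nu-1},\dots,b_1$.

Order the bits by their first visit to position 0. Run the above sequence forward and then backward, and insert each stage at the corresponding visit. At that moment, the stage only exchanges adjacent lattice points. By Corollary 11, it takes time $O(1/\varepsilon)=O(L)$. The backward run undoes all other changes of address. The total time is $O(a+L\log a)$. ∎

### 7.5 Transport between Tiles

*Proof of Lemma 14.* The source and target tilings together divide $\Lambda$ into *quadrants* of side $b$. Assign each robot to the quadrant in which the source tile of its start meets the target tile of its target.

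Let $m_Q$ be the number of robots assigned to $Q$. Their starts lie in a square of side $b+d'$, so $m_Q\le(b+d')^2$. Put

$$k_Q=\max\Big\{\Big\lceil\frac{m_Q-b^2}{b/2}\Big\rceil,\,-24d'\Big\}.$$

Then $-24d'\le k_Q\le6d'$. For the four quadrants of any source or target tile,

$$\sum_Q(k_Q+8)\le0.\tag{2}$$

Indeed, if some $k_Q$ equals $-24d'$, then $\sum k_Q\le-6d'\le-32$. Otherwise, the hypothesis gives $\sum k_Q\le-40+4$.

**Regions.** Divide a quadrant into a central *core* of side $b/2$, four corner squares of side $b/4$, and four *arms* of width $b/2$ and length $b/4$. Given integer *offsets* $h_1,\dots,h_4$ of absolute value less than $b/4$, lengthen the $i$th arm outward by $h_i$. A negative offset shortens the arm.

The resulting *region* has $b^2+\frac b2\sum h_i$ points. It can therefore hold the robots assigned to $Q$ if $\sum h_i=k_Q$. The regions are pairwise disjoint if, across every side shared by two quadrants, the two facing offsets have sum at most 0.

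**Initial and final offsets.** Order the quadrants of a source tile as $Q_1,\dots,Q_4$, with consecutive ones adjacent, and let $z_j=\sum_{i\le j}(k_{Q_i}+8)$. For $j\le3$, give $Q_j$ the offset $z_j$ toward $Q_{j+1}$, and give $Q_{j+1}$ the offset $-z_j$ toward $Q_j$. Give $Q_4$ the offset $z_4$ on one side that lies on the tile boundary; by (2), we have $z_4\le0$. Set all other offsets to 0, and then subtract 2 from every offset.

The resulting offsets $h^0$ have these properties:

- The offsets of each quadrant $Q$ sum to $k_Q$.
- Facing offsets have sum at most $-4$.
- Every offset has absolute value at most $98d'$.
- Every region lies in its source tile.

Define $h^1$ in the same way from the target tiles. Let $S'$ place the robots assigned to each $Q$ anywhere in its region for $h^0$. It remains to change $h^0$ into $h^1$ while keeping every robot in its own region. The configuration reached is $T'$.

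**One transfer.** A *transfer* lowers one offset of a quadrant by 1 and raises another by 1. If the two arms are opposite, shift them and the core by one lattice step.

If they are perpendicular, assume by symmetry that the core is $\{0,\dots,b/2-1\}^2$, the right arm shrinks, and the top arm grows. Within the core and these two arms, move $(x,y)$ to $(x-1,y)$ if $x>y$, and to $(x,y+1)$ otherwise. All other points stay fixed. This is a bijection from the old region to the new one.

In both cases, the seams are among the four sides of the core, the four ends of the arms, and one diagonal. Split the quadrants into nine classes by their indices modulo 3. Simultaneous transfers in one class take place in different squares of a tiling of side $3b$. They form an elementary move, provided the regions remain disjoint.

**Scheduling.** For $t=0,\dots,b$, let $\bar h(t)=(1-t/b)h^0+(t/b)h^1$. Facing offsets in $\bar h(t)$ have sum at most $-4$, and each offset changes by less than $1/2$ from one $t$ to the next. In each quadrant, round the four offsets up or down so that their sum remains $k_Q$.

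Consecutive rounded vectors differ by at most 2 in each entry. At most four transfers per quadrant lead from one to the next, with every entry staying between its old and new values. During these transfers, every offset is within 2 of its value in $\bar h(t)$. Hence facing offsets have sum at most 0, and all offsets have absolute value less than $b/4$. This uses at most $36b$ elementary moves. ∎

## 8 Details for Disks without Separation

### 8.1 Bounded Displacement

*Proof of Lemma 16.* We use induction on $n$; the case $n=1$ is trivial. Let $R=[0,W]\times[0,H]$. We describe two operations that stay within distance $O(D)$ of $R$, with a constant independent of a parameter $K$ that is fixed afterwards.

**Thin rectangles.** Suppose that a side of $R$ has length at most $K\sqrt n$, say the horizontal one. Split the starts into vertical strips of width $D$. Lemmas 7 and 9 give a plan of makespan $O_{D,K}(\sqrt n)$ and range $O(D)$.

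**Narrowing.** Suppose that $W,H\ge K\sqrt n/2$, where $K$ is sufficiently large in terms of $D$. In time $O_D(\sqrt n)$, we reduce the instance to one with displacement at most $D$ in $[0,W-1]\times[0,H]$.

By averaging, some strip $a\le x<a+2D+5$ within $R$ contains the starts of only $m\le\sqrt n$ robots. Call these robots $B$. Let $A$ and $A'$ be the robots that start to the left and to the right of the strip. The starts and targets of $A$ have $x<a+D$, and those of $A'$ have $x\ge a+D+5$.

Let $y_1\le\dots\le y_m$ be the heights of the starts of $B$. Give the $k$th of these robots the parking position

$$\big(a+D+2,\ \min\{y_k+2k,\ H-2(m-k)\}\big).$$

These positions lie in $R$, are pairwise at least 2 apart, and are within distance $O(m+D)$ of the corresponding starts and targets.

Beginning from either $S$ or $T$, use two single cuts and a translation to move $A$ left and $A'$ right by a sufficiently large multiple of $D$. Park $B$ by Lemma 7, in time $O(m+D)$. Then return $A$ to its previous position, and return $A'$ to one unit left of its previous position. Both stay at least 2 away from the parked robots.

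In the new instance, the robots of $B$ have displacement 0 and all others have the same displacement as before. All points lie in the narrower rectangle.

**Recursion.** Choose $\gamma=O(D)$ to exceed the distance from $R$ reached in these two operations and in a single cut with $g=c_0D$. Let $q=\lceil2\gamma+2+(c_0+2)D\rceil$, and choose $K\ge2q$ large enough for narrowing.

If $R$ is thin, we are done. Otherwise, narrow $q$ times; the width stays at least $K\sqrt n/2$. Split the robots into halves by the $x$-coordinates of their starts. In both the start and the target configuration, shift the right half by $q$, using a single cut with $g=c_0D$ followed by a translation.

The two halves now lie in subrectangles of $R$ at distance at least $q-2D\ge2\gamma+2$. By induction, they can be solved in parallel. The makespan satisfies $f(n)\le f(\lceil n/2\rceil)+O_D(\sqrt n)$, so $f(n)=O_D(\sqrt n)$. ∎

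*Proof of Lemma 17.* Assume $D\ge1$, and let $k=\lceil N^{1/4}\rceil$. Split the robots into $k$ nearly equal *columns* by the $x$-coordinates of their starts. Split each column into $k$ nearly equal *boxes* by the $y$-coordinates of their starts. Each box has $O(\sqrt N)$ robots.

Let $g_2=c_0D+2\gamma+2D+2$, and let $g_1$ be a sufficiently large constant multiple of $g_2$. Apply the following to both $S$ and $T$. First shift column $j$ right by $jg_1$, using $k-1$ successive single cuts. Then, in all columns in parallel, shift box $j$ up by $jg_2$ in the same way.

Each of the latter cuts has range $O(g_2)$ and causes no net horizontal motion, so different columns do not interfere. All cuts together take time $O_D(k)$.

The bounding rectangles of different boxes, containing both their starts and their targets, are now at least $2\gamma+2$ apart. Lemma 16 solves all boxes in parallel in time $O_D(N^{1/4})$. ∎

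### 8.2 The Expanding Map

*Proof of Lemma 18.* Let $X'=X\cup(X+(1/4,0))$. Choose a set $V\subset\delta\mathbb Z^2$ of $|X'|$ points within distance $O(\delta\sqrt m)$ of the origin. Take a bijection $z\mapsto v_z$ from $X'$ to $V$ that maximizes $\sum_z z\cdot v_z$. By duality for the assignment problem, there are numbers $c_v$ such that, for each $z\in X'$, the vector $v_z$ maximizes $v\cdot z+c_v$ over $V$. Define

$$f(y)=\max_{v\in V}\big(v\cdot y+c_v+\tfrac12|v|^2\big),\qquad
\pi(z)=\operatorname*{argmin}_y\big(f(y)+\tfrac12|z-y|^2\big),$$

and let $\Psi(z)=z-\pi(z)$.

The point $\pi(z)$ is characterized by $\Psi(z)\in\partial f(\pi(z))$. In particular, $\Psi(z)\in\operatorname{conv}V$. Monotonicity of subgradients gives

$$(\Psi(z)-\Psi(z'))\cdot(z-z')\ge|\Psi(z)-\Psi(z')|^2.$$

This proves property 1 and the Lipschitz bound.

**The Jacobian.** The function $f$ subdivides the plane into relatively open faces $Y$ of dimension 0, 1 or 2. On each face, $\partial f$ is a fixed polytope of dimension $2-\dim Y$ orthogonal to $Y$. The sets $Y+\partial f(Y)$ partition the plane, and on them $\Psi(y+v)=v$ for $y\in Y$ and $v\in\partial f(Y)$. Hence $\Phi$ is piecewise affine, with Jacobian determinant $2^{2-\dim Y}$ on $Y+\partial f(Y)$.

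Let $F_v$ be the set of all $z$ for which $v$ is the unique maximizer in $f(z-v)$. These sets are open, convex and disjoint, and $\Psi=v$ on $F_v$. They are the pieces with $\dim Y=2$. Let $Z$ be the complement of their union. The Jacobian is at least 2 on $Z$, so

$$\operatorname{area}\Phi(A)\ge\operatorname{area}A+\operatorname{area}(A\cap Z).$$

**The area of $Z$ near $X$.** If $z\in F_v$, expanding the definition gives

$$v\cdot z+c_v>v'\cdot z+c_{v'}+\tfrac12|v-v'|^2\qquad\text{for all }v'\ne v.$$

Thus $z\in X'\cap F_v$ implies $v_z=v$, and $F_v$ contains at most one point of $X'$. For $p\in X$, the segment from $p$ to $p+(1/4,0)$ is therefore not contained in any $F_v$. Being connected, it contains a point $q\in Z$.

Consider a circle around $q$ with radius in $[1/4,1/2]$. We claim that it meets $Z$ in length at least $\delta$. If it meets two sets $F_v$, then $\Psi$ changes by at least $\delta$ along it. The claim follows because $\Psi$ is 1-Lipschitz and locally constant outside $Z$. Otherwise, the circle meets at most one $F_v$. This set is convex and misses $q$, so it covers at most half of the circle, leaving length at least $\pi/4\ge\delta$.

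All these circles lie in the open unit disk around $p$. Integrating over the radius shows that $Z$ has area at least $\delta/4$ in this disk. ∎

## 9 Details for the Lower Bound

*Proof of Lemma 20.* Suppose there are counterexamples with $\beta\to0$. Put $p$ at the origin and keep only the boundedly many centers within distance 10. A subsequence converges. Cell areas depend continuously on the centers, so in the limit all centers at distance less than 5 from $p$ have cells of area $2\sqrt3$.

By Lemma 4, each of these centers has six touching neighbors. The limit therefore contains all points within three steps of $p$ in a hexagonal lattice of spacing 2. Every point within distance 5 of $p$ is within distance $2/\sqrt3$ of one of these lattice points, so $q$ must be one of them. But the lattice distances $2,\,2\sqrt3,\,4,\,2\sqrt7,\dots$ avoid $[4.3,4.7]$. ∎

*Proof of Lemma 21.* Give each vertex $\Delta$ numbered ports, and let a new edge use the lowest free port at each end. Every operation has a *center*: an endpoint of the deleted edge, the vertex receiving the leaf, or the common neighbor. It involves at most two other existing vertices, which are adjacent to the center.

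Each vertex keeps a chronological list of the operations that involve it. As a center, it records the type of the operation and the ports leading to the other participants. Otherwise, it records the port leading to the center. The lists have at most $3m$ entries in total, over an alphabet of size $O_\Delta(1)$.

We replay the operations from these lists. Call $v$ *ready* if its first unused entry is a center entry, and the first unused entry of every other indicated participant $u$ is a non-center entry pointing to $v$.

The edges at a vertex change only through operations in its list. Its ports are therefore as they were just before its next operation in the original sequence. If $v$ is ready, then the next operation of $v$ involves $u$, and the next operation of $u$ involves $v$. Neither can precede the other, so they are the same operation, and it can be replayed. Conversely, the center of the earliest remaining operation is always ready.

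Always choose the first ready vertex, ordering the original vertices by label and the new ones by their creation during the replay. Concatenate the lists in this order, with separators. A decoder can read the list of a new vertex at the moment it creates that vertex. The resulting string has $O_\Delta(n_0+m)$ bits and determines the final graph. ∎

*Proof of Theorem 19.* A common translation gives the lower bound $d$. Let $k=\lfloor\sqrt N\rfloor$ and $n=k^2$. If $d>k$, then $N^{1/4}\sqrt{\log d}=O(d)$ and we are done. We may therefore assume $d\le k$, and also that $k$ exceeds a sufficiently large constant.

Place $n$ starts on a $k\times k$ rhombus of the hexagonal lattice with spacing $2+\varepsilon$. The other robots have far-away starts equal to their targets, and we ignore them. Consider all permutations of the rhombus with displacement at most $d$. Let $M$ be the least integer such that each has a plan of makespan at most $M$. We may assume $M\le k$, since $k=\Omega(N^{1/4}\sqrt{\log d})$.

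**Free area.** All robots stay in the $M$-neighborhood $K$ of the convex hull of the starts. The 2-neighborhood of $K$ has area at most $2\sqrt3\,n+E$, where

$$E=O(\varepsilon n+Mk).$$

Sample a plan at the multiples of $1/10$. At each sample, add *helper* points in $K$ to obtain a maximal configuration in $K$. At time 0, use the same helpers for all plans. By Lemma 4, each sample has $O(E)$ helpers and at most $E/\beta$ cells of area at least $2\sqrt3+\beta$.

Join two points of a sample if their distance is at most $4.5$. This gives a graph of bounded degree. An edge between two robots can appear or disappear from one sample to the next only if their distance at the earlier sample lies in $[4.3,4.7]$. By Lemma 20, there are $O(E)$ such pairs.

**Passing from one graph to the next.** By maximality, every point of the convex set $K$ is at distance less than 2 from a vertex. Walking along a segment in steps of at most $1/2$ shows that vertices at Euclidean distance $O(1)$ have graph distance $O(1)$.

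Attach each new helper as a leaf to a vertex of the old graph within distance 2. The endpoints of every missing edge now have graph distance $O(1)$. We can thus insert that edge by joining neighbors $O(1)$ times and deleting the temporary edges. Finally, delete all obsolete edges, which isolates the old helpers.

This uses $O(E)$ operations of Lemma 21 and keeps all degrees bounded. The whole plan uses $O(ME)$ operations, starting from a fixed graph on $n+O(E)$ vertices.

**Counting.** Let $\Gamma$ be the graph on the lattice points of the rhombus that joins pairs at distance at most $4.5$. It is connected and has bounded degree, so it has $2^{O(n)}$ automorphisms. The final graph on the robots determines the permutation up to an automorphism of $\Gamma$. By Lemma 21, at most $2^{O(n+ME)}$ permutations can be realized.

Let $j=\lfloor d/6\rfloor$. Permuting within disjoint $j\times j$ blocks gives $(j^2!)^{\lfloor k/j\rfloor^2}$ permutations of displacement at most $d$. For $d$ above an absolute constant $d_0$, this number is $2^{\Omega(n\log d)}$, and we conclude that

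$$ME=\Omega(n\log d).\tag{3}$$

For $3\le d\le d_0$, exchange $\Omega(n)$ pairs of adjacent robots that are at least 20 away from each other and from the boundary. For such a pair $p,q$, the lattice point $p+\lfloor4.5/(2+\varepsilon)\rfloor(p-q)$ is adjacent in $\Gamma$ to $p$ but not to $q$. Hence $\Omega(n)$ edges between robots must change, and (3) holds again.

Dividing (3) by $n$ gives $\varepsilon M+M^2/k=\Omega(\log d)$. Therefore

$$M=\Omega\big(\min\{\varepsilon^{-1}\log d,\ \sqrt{k\log d}\}\big).\qquad∎$$

## 10 Conclusion

Theorem 1 determines the worst-case makespan for labeled unit disks in the plane as a function of their number, displacement and separation. Constant stretch fails only as the gap between the disks tends to zero, and for $d\ge1$ the stretch never exceeds $O(N^{1/4})$.

Several questions remain. Our constants are large, and we do not improve the constant in the grid theorem of [6]. For displacements below 1, we have no matching lower bound for Corollary 22(3). Our plans use space outside the swarm, so they do not settle the problem in a tight container. Finally, it remains open whether the optimal makespan of each individual dense instance can be approximated within a constant factor.
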